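# An Exact Linear-Time Algorithm for Generating Long Self-Affine Profiles and Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm that generates fractional Brownian motion on a grid of $N$ points with exactly the right distribution in $O(N)$ operations. The bound holds on average and with overwhelming probability, includes all preparation, and is valid for every Hurst exponent and in every dimension. Earlier linear-time generators are approximate, and earlier exact ones are superlinear. The algorithm combines a multiscale filter with a random rounding step whose error supplies the white-noise part of the surface. It also gives access to any single height of an infinite exact surface in polylogarithmic time.

## I. INTRODUCTION

Self-affine geometry has been a standard description of roughness since it was observed in fractured metals [1]. Numerical studies of flow, contact or scattering at rough boundaries start from a synthetic surface, commonly a sample of fractional Brownian motion. The generator should be faithful and it should be cheap, and these two demands have so far competed.

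Fourier filtering needs $O(N\log N)$ operations for $N$ points and distorts the correlations unless the filter is modified [2]. Simonsen and Hansen [3] reduced the cost to $O(N)$ with their wavelet filtering algorithm (WFA). The WFA reproduces the scaling exponent, but not the distribution of fractional Brownian motion. It leaves out the correlations between wavelet coefficients [4], and its level-by-level normalization makes the heights bounded, hence non-Gaussian. More accurate multiscale generators use adapted wavelets [5,6], conditioned midpoint displacement [7] or compressed operators [8,9]. They run in linear or nearly linear time, but all retain a truncation error.

The standard exact method is circulant embedding [10–12], which Stein adapted to fractional Brownian surfaces [13]. Its cost is that of a discrete Fourier transform. This was $O(N\log N)$ until recently, when it was lowered to $O(N(\log N)^{1-\eta})$ in exact arithmetic [14], with $\eta\approx0.003$ in Ref. [15]. The lack of an exact linear-time method is noted in Ref. [16], and we know of none found since.

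In this paper we give such a method. A surface on a grid is the sum of a correlated part and independent white noise. We produce the noise as the error made in rounding the correlated part to a random grid. To round a number correctly one usually needs only a few of its digits. A crude multiscale calculation therefore fixes most heights *exactly*, and the fraction that needs $r$ digits falls exponentially with $r$.

Several ingredients are borrowed. The rounding rule is Wilson's layered multishift coupler [17], a form of subtractive dither [18]. The filter is a Laplacian pyramid [19] with band-limited windows, as in Refs. [5,6]. Refining bounds until a decision is certain is the principle of Devroye's series method [20]. Locating the exceptional members of an infinite random family in advance is the record-breaker idea, applied to Gaussian fields in Refs. [21,22]. What is new is the use of rounding to remove all truncation error from a multiscale generator, and the local error control that keeps the cost linear.

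Section II defines the surfaces and decomposes them by scale. Section III describes the algorithm and states its properties, which are proved in Section IV. Section V concludes.

## II. SELF-AFFINE SURFACES

Fix a dimension $d\ge1$ and a Hurst exponent $0<H<1$, and put $\delta=(1-H)/2$. We write $|\cdot|$ for the maximum norm and $|\cdot|_2$ for the Euclidean norm. The letters $C,c,\gamma$ denote positive constants that depend only on $d$ and $H$.

Fractional Brownian motion is the centered Gaussian field with $h(0)=0$ and structure function

$$
\mathbb E[h(x)-h(y)]^2=|x-y|_2^{2H}=\int_{\mathbb R^d}2[1-\cos q\cdot(x-y)]\,P(q)\,\frac{dq}{(2\pi)^d}. \tag{2.1}
$$

Its power spectrum is

$$
P(q)=c_H|q|_2^{-2H-d},\qquad c_H=\frac{2^{2H+d-1}\pi^{d/2}H\,\Gamma(H+d/2)}{\Gamma(1-H)}.
$$

Profiles correspond to $d=1$. We want $h$ on the grid $\Lambda=\{0,\dots,n-1\}^d$, with $n\ge2$ and $N=n^d$.

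Let $\beta(t)=e^{-1/t}$ for $t>0$ and $\beta(t)=0$ otherwise, and let $\nu(t)=\beta(t)/[\beta(t)+\beta(1-t)]$. Define the windows

$$
u(q)=\cos\!\Big[\frac\pi2\,\nu\Big(\frac{8|q|_2}{\pi}-1\Big)\Big],\qquad v(q)=\sqrt{1-u(q)^2}.
$$

Both are smooth, $v$ being the sine of the same angle. We have $u=1$ for $|q|_2\le\pi/8$ and $u=0$ for $|q|_2\ge\pi/4$. With the convention $f(y)=(2\pi)^{-d}\int\hat f(q)e^{\mathrm iq\cdot y}dq$, define $\varphi$ and $\ell$ by

$$
\hat\varphi(q)=\sqrt{P(q)}\,u(q/2)\,v(q),\qquad \hat\ell(q)=2^du(q/2). \tag{2.2}
$$

Both transforms vanish for $|q|_2\ge\pi/2$. Since $u(q/2)=1$ on the support of $u$,

$$
2^{j(2H+d)}\hat\varphi(2^jq)^2=P(q)\,[u(2^{j-1}q)^2-u(2^jq)^2],\qquad j\in\mathbb Z. \tag{2.3}
$$

These terms sum to $u^2P$ over $j\ge1$, and to $v^2P$ over $j\le0$. On the lattice, the second part is folded into the periodic function

$$
F(\theta)=\sum_{m\in\mathbb Z^d}(v^2P)(\theta+2\pi m).
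$$

For $\theta\in[-\pi,\pi]^d$, the single term $m=(1,0,\dots,0)$ gives

$$
F\ge2\sigma^2,\qquad \sigma^2:=\tfrac12c_H[\pi^2(d+8)]^{-H-d/2}.
$$

Let $g_0(k)$, $k\in\mathbb Z^d$, be the Fourier coefficients of $\sqrt{F-\sigma^2}$. For $j\ge1$ let $g_j(k)=\varphi(k)$.

Take independent standard Gaussian numbers $\xi_{j,k}$, with $j\ge0$ and $k\in\mathbb Z^d$, and set

$$
B_0(x)=\sum_kg_0(x-k)\xi_{0,k},\qquad B_j(x)=2^{jH}\sum_k\varphi(2^{-j}x-k)\xi_{j,k}\quad(j\ge1),
$$

$$
\mu(x)=\sum_{j\ge0}[B_j(x)-B_j(0)]. \tag{2.4}
$$

Parseval's identity on $[-\pi,\pi]^d$ shows that for $j\ge1$ the structure function of $B_j$ is the integral in (2.1) with $P$ replaced by (2.3). It also shows that $B_0$ has lattice spectrum $F-\sigma^2$.

Now let $Z(x)$ be independent $\mathcal N(0,\sigma^2)$ variables, independent of $\xi$. Adding them restores the lattice spectrum $F$, which unfolds to $v^2P$. The contributions add up to $u^2P+v^2P=P$. Therefore

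$$
h(x)=Y(x)-Y(0),\qquad Y=\mu+Z, \tag{2.5}
$$

is exactly fractional Brownian motion on $\mathbb Z^d$.

We shall also need a recursion between levels. For a top level $J$, let $s_j(k)=2^{-jH}\sum_{i=j}^JB_i(2^jk)$, with $s_{J+1}=0$. Then

$$
s_j(k)=\sum_mg_j(k-m)\,\xi_{j,m}+2^H\sum_m\ell(k-2m)\,s_{j+1}(m). \tag{2.6}
$$

To see this, let $f$ be a rapidly decaying function whose spectrum lies in $|q|_2\le\pi/4$. The transform of $\sum_m\ell(y-2m)f(2m)$ is $u(q/2)\sum_m\hat f(q+\pi m)=\hat f(q)$, so the sum equals $f(y)$. Each term of $B_i(2^jy)$ with $i>j$ is such a function, and (2.6) follows. The sums may be interchanged because $\xi_{j,k}$ grows at most linearly in $k$ (Section IV A). Poisson summation also gives

$$
\sum_m\ell(k-2m)=1\quad\text{for every }k. \tag{2.7}
$$

## III. THE FILTERING AND ROUNDING ALGORITHM

We count as one operation each real arithmetic operation, comparison, evaluation of $\exp$, $\ln$ or $\cos$, uniform random number, index manipulation and table access. Integer parts of real numbers are *not* unit operations; they are found by binary search. As for circulant embedding, "exact" refers to exact arithmetic.

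Write $\alpha=(j,k)$ and

$$
\omega_\alpha(x)=2^{j\delta}\,(1+|k-2^{-j}x|).
$$

An *envelope* at $x$ is a number $M(x)\ge1$ such that

$$
|\xi_\alpha|\le M(x)\,\omega_\alpha(x)\quad\text{for all }\alpha. \tag{3.1}
$$

The algorithm uses one integer parameter $A$, which depends only on $d$ and $H$ and is fixed in Section IV C. It has three steps. The last two are repeated in rounds $r=1,2,\dots$ on the sites still undecided, initially all of $\Lambda$.

**Step 1: Generate the random numbers.** Let

$$
w_\alpha=3^{-d}\,2^{-j-1-|k_1|-\dots-|k_d|},\qquad p_\alpha=1-e^{-w_\alpha}.
$$

The $w_\alpha$ sum to one. Draw a Poisson number, of mean one, of independent indices from $w$ by coin tossing, and call their set $\mathcal D$. Put

$$
\xi_\alpha=\sqrt{-2\ln a_\alpha}\,\cos 2\pi b_\alpha .
$$

Here $b_\alpha$ is uniform on $(0,1)$, while $a_\alpha$ is uniform on $(0,p_\alpha)$ if $\alpha\in\mathcal D$ and on $(p_\alpha,1)$ otherwise. Each $\xi_\alpha$ is generated when first needed and then stored. With $\mathcal C=\{\alpha:2^j(1+|k|)\le2n\}$ and $M_0=2\sqrt{5d/\delta}$, compute

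$$
M(x)=\max\Big\{M_0,\ \max_{\alpha\in\mathcal C\cup\mathcal D}\frac{|\xi_\alpha|}{\omega_\alpha(x)}\Big\},\qquad x\in\Lambda. \tag{3.2}
$$

Independently, draw for each site a uniform number $U(x)\in(0,1)$ and a width $W(x)=2\sigma|G(x)|_2$, where $G(x)$ is a standard Gaussian vector in $\mathbb R^3$.

**Step 2: Filter.** In round $r$ take

$$
J=A(r+\lceil\log_2n\rceil),\qquad R_j=A(r+j)^2.
$$

At level $j$ of (2.6), replace $g_j$ and $\ell$ by the approximations supported in $|k|\le R_j$ that are constructed in Section IV B. Call the result $\tilde s_j^{(r)}$. Evaluate $\tilde s^{(r)}_0$ at the undecided sites only, computing each entry that they require once. Evaluate also $\tilde s_0^{(r')}(0)$, with the same $J$ but with $r'=r+\lceil\log_2M(0)\rceil$ in place of $r$ in the radii. Set

$$
\mu_r(x)=\tilde s^{(r)}_0(x)-\tilde s^{(r')}_0(0),\qquad \epsilon_r(x)=3\cdot2^{-r}M(x).
$$

**Step 3: Round.** At each undecided site, compute the two integers

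$$
\Big\lfloor\frac{\mu_r-\mu_1\pm\epsilon_r}{W}+U\Big\rfloor .
$$

If they have a common value $L$, the site is decided, with

$$
Y(x)=\mu_1+W\,(L-U+\tfrac12). \tag{3.3}
$$

When all sites are decided, return $h(x)=Y(x)-Y(0)$.

The algorithm has the following properties, for every $d\ge1$ and $0<H<1$.

**(A) Exactness.** *It stops with probability one, and its output has exactly the law of fractional Brownian motion on $\Lambda$.*

**(B) Linear cost.** *The total number $T$ of operations satisfies*

$$
\mathbb E\,T\le CN,\qquad \Pr(T>CN)\le Ce^{-N^\gamma}.
$$

**(C) Random access.** *After a preparation of constant expected cost, a variant returns the heights of one exact surface on all of $\mathbb Z^d$, at sites requested in any order, possibly adaptively. There is a random variable $\Xi$, with $\Pr(\Xi>t)\le Ce^{-ct}$, such that simultaneously for all $x$ the request for $h(x)$ costs at most $C[\Xi+\log(2+|x|)]^{4d+2}$ operations.*

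The order in (B) is optimal, since $N$ numbers must be written. If a strict time limit is required, the run can be interrupted after $CN$ operations. The output is then within total variation distance $Ce^{-N^\gamma}$ of the exact law.

## IV. ANALYTICAL RESULTS

We now prove (A)–(C). All random numbers are regarded as fixed in advance, so the order in which they are revealed plays no role.

### A. The random numbers and their envelope

The numbers of draws falling on different indices are independent Poisson variables with means $w_\alpha$. The events $\alpha\in\mathcal D$ are therefore independent, with probabilities $p_\alpha$. It follows that the $a_\alpha$ are independent and uniform on $(0,1)$. By the Box–Muller formula, the $\xi_\alpha$ are independent standard Gaussians.

Since $p_\alpha\ge w_\alpha/2$,

$$
2\ln(1/p_\alpha)\le2\big[(j+2)\ln2+d\ln3+d|k|\ln2\big]\le5d\,(1+j+|k|). \tag{4.1}
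$$

Moreover, $1+j+|k|\le(1+j)(1+|k|)^2$ and $1+j\le2^{2j\delta}/\delta$. Hence

$$
|\xi_\alpha|\le\tfrac12M_0\,\omega_\alpha(0)\qquad\text{for }\alpha\notin\mathcal D. \tag{4.2}
$$

If $\alpha\notin\mathcal C$ and $x\in\Lambda$, then $2^{-j}|x|<(1+|k|)/2$, so $\omega_\alpha(x)\ge\omega_\alpha(0)/2$. Thus (3.2) satisfies (3.1) for *all* indices, including those never generated.

To compute (3.2), note that $|\xi_\alpha|>\omega_\alpha(x)$ forces both $2^{j\delta}<|\xi_\alpha|$ and $|k-2^{-j}x|<|\xi_\alpha|$. It therefore forces $|x-2^jk|<|\xi_\alpha|^{1+1/\delta}$. We start from $M\equiv M_0$ and let each $\alpha\in\mathcal C\cup\mathcal D$ update only these sites. With $\lambda=1+d+d/\delta$, both the cost of Step 1 and the sum $\sum_{x\in\Lambda} M(x)$ are at most $C(N+X)$, where

$$
X=V+\sum_{\alpha\in\mathcal C}(1+|\xi_\alpha|)^\lambda. \tag{4.3}
$$

Here $V$ is the cost of drawing $\mathcal D$ plus $\sum_{\alpha\in\mathcal D}(1+|\xi_\alpha|)^\lambda$. The sum in (4.3) has at most $\sum_{j\ge0}(4n2^{-j})^d\le2\cdot4^dN$ terms.

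For $\alpha\in\mathcal D$, write $a_\alpha=p_\alpha a'$ with $a'$ uniform on $(0,1)$. By (4.1), each draw contributes at most $C[1+j+|k|+\ln(1/a')]^\lambda$ to $V$. The bracket has an exponential tail, and so has the number of draws. Consequently

$$
\Pr(V>t)\le C\exp(-ct^{1/(\lambda+1)}). \tag{4.4}
$$

### B. The truncated filters

For a filter $f$ put $\|f\|_*=\sum_k(1+|k|)^2|f(k)|$. We show that, for each integer $R\ge1$, every filter $f\in\{g_0,g_1,\ell\}$ has an approximation $\tilde f$, supported in $|k|\le R$ and computable in $O(R^{2d})$ operations, such that

$$
\|\tilde f-f\|_*\le Ce^{-c\sqrt R}. \tag{4.5}
$$

In addition, $\tilde\ell$ will satisfy (2.7) exactly.

We use standard facts on the Gevrey class of order two [23], which consists of the functions whose derivatives of every order $p$ are bounded by $C^{p+1}(p!)^2$. The class contains $\beta$ and is closed under products and under composition with analytic functions. A compactly supported or periodic member has Fourier transform, or Fourier coefficients, bounded by $Ce^{-c\sqrt{|k|}}$.

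The functions $\hat\varphi$ and $\hat\ell$ belong to this class. By homogeneity and analyticity, the derivatives of $P$ of order $p$ are bounded by $C^{p+1}p!\,|q|_2^{-2H-d-p}$. This bound is summable over the distant translates in $F$, so $F$ belongs to the class. So does $\sqrt{F-\sigma^2}$, because $F\ge2\sigma^2$. Hence $g_0$, $\ell$, $\varphi$ and $\nabla\varphi$ all decay like $e^{-c\sqrt{|k|}}$.

Compute the Fourier coefficients with $|k|\le R$ by the trapezoidal rule with $2R+1$ nodes per axis. Direct summation takes $O(R^{2d})$ operations and gives $\sum_mf(k+(2R+1)m)$. The error in $\|\cdot\|_*$ is at most $2\sum_{|k|>R}(1+|k|)^2|f(k)|$, which obeys (4.5).

The nodal values of $\hat\varphi$ and $\hat\ell$ are elementary. For $F$, Eq. (2.3) gives

$$
F=\sum_{i\ge0}2^{-2iH}F_i,\qquad F_i(\theta)=2^{-id}\sum_m\hat\varphi\big(2^{-i}(\theta+2\pi m)\big)^2 .
$$

The sum defining $F_i$ has $O(2^{id})$ nonzero terms. Let $\Phi$ be the inverse transform of $\hat\varphi^2$. Poisson summation gives $F_i(\theta)=\sum_k\Phi(2^ik)e^{-\mathrm i\theta\cdot k}$, so that $|F_i-\Phi(0)|\le C\exp(-c2^{i/2})$.

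Take $I=\lceil\log_2R\rceil$, replace $F_i$ by $F_I$ for $i>I$, and sum the resulting geometric series. This yields $\tilde F$ with error at most $Ce^{-c\sqrt R}$, at a cost of $O(R^d)$ per node. The value $\sqrt{\max(\tilde F-\sigma^2,\sigma^2)}$ has an error of the same order, so (4.5) survives with a smaller $c$.

Finally, adjust the $2^d$ entries $\tilde\ell(k)$ with $k\in\{0,1\}^d$ so that (2.7) holds for $\tilde\ell$. Because $\ell$ satisfies (2.7), the adjustment is at most four times the error already present.

### C. Accuracy of a round

We prove that, for $A$ large enough and $|x|\le n$,

$$
|\mu_r(x)-\mu(x)|\le\epsilon_r(x). \tag{4.6}
$$

The constants in this subsection do not depend on $A$. Fix $x$ and write $M=M(x)$.

For $i\ge1$, use (3.1), the decay of $\nabla\varphi$, and the inequality

$$
1+|k-2^{-i}x|\le(1+|k-2^{-i}z|)(1+2^{-i}|z-x|).
$$

Since $H-1+\delta=-\delta$, they give $|\nabla B_i(z)|\le CM2^{-i\delta}(1+2^{-i}|z-x|)$. Hence

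$$
|B_i(z)-B_i(x)|\le CM\,2^{-i\delta}\,|z-x|\,(1+2^{-i}|z-x|). \tag{4.7}
$$

Taking $z=0$ shows that (2.4) converges. It also shows that the levels above $J$ contribute at most $CMn^22^{-J\delta}$, which is at most $2^{-r}M$ for large $A$.

For the levels up to $J$, introduce the norms

$$
\|z\|_j=\sup_k\frac{|z(k)|}{(1+|k-2^{-j}x|)^2}.
$$

Let $\uparrow\! z$ be the array equal to $z(m)$ at $2m$ and to zero elsewhere. The triangle inequality and (3.1) give

$$
\|f*z\|_j\le\|f\|_*\|z\|_j,\qquad \|\!\uparrow\! z\|_j\le\|z\|_{j+1},\qquad \|\xi_{j,\cdot}\|_j\le2^{j\delta}M.
$$

The values of $s_j$ grow with the system size, but their local variation does not. For $j\ge1$ define the constant $\bar s_j=2^{-jH}\sum_{i=j}^JB_i(x)$. Summing (4.7) over $i\ge j$ with $z=2^jk$, and using $1-H-\delta=\delta$, we find

$$
\|s_j-\bar s_j\|_j\le CM2^{j\delta}.
$$

Let $e_j=\tilde s_j^{(r)}-s_j$, with $e_{J+1}=0$. Both $\ell$ and $\tilde\ell$ satisfy (2.7), so their difference annihilates upsampled constants. Subtracting the exact recursion from the truncated one therefore gives

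$$
e_j=(\tilde g_j-g_j)*\xi_{j,\cdot}+2^H(\tilde\ell-\ell)*\!\uparrow\!(s_{j+1}-\bar s_{j+1})+2^H\tilde\ell*\!\uparrow\! e_{j+1}.
$$

By (4.5) there is a constant $K\ge2$ with $2^H\|\tilde\ell\|_*\le K$ for all radii. Thus

$$
\|e_j\|_j\le CM2^{j\delta}e^{-c\sqrt A\,(r+j)}+K\|e_{j+1}\|_{j+1},
$$

and iteration yields

$$
|e_0(x)|\le\|e_0\|_0\le CM\sum_{j\ge0}(2^\delta K)^je^{-c\sqrt A\,(r+j)}.
$$

For large $A$ this is at most $2^{-r}M$, for all $r\ge1$ and all $J$. We fix $A$ so that this bound and the bound on the levels above $J$ both hold.

At the origin the same estimate gives an error of at most $2^{-r'}M(0)\le2^{-r}$. Adding the three errors proves (4.6).

### D. Exactness

Condition on $\mathcal D$ and on all $a_\alpha,b_\alpha$. This fixes $\mu$, $\mu_1$ and $M$. Let $\chi(x)$ be the fractional part of $(\mu-\mu_1)/W+U$. The $\chi(x)$ are independent, uniform on $(0,1)$, and independent of the widths.

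By (4.6), whenever Step 3 accepts, $L$ is the integer part of this same number. Then (3.3) reads

$$
Y(x)-\mu(x)=W(\tfrac12-\chi)=\sigma|G|_2\,(1-2\chi). \tag{4.8}
$$

The right-hand side does not depend on the round of acceptance. A coordinate of a random unit vector in $\mathbb R^3$ is uniform on $[-1,1]$, so (4.8) has the law of $\sigma G_1$. These differences are therefore independent $\mathcal N(0,\sigma^2)$ variables. Their joint law does not depend on the conditioning, so they are independent of $\xi$. They are the noise $Z$ required in (2.5).

It remains to show that every site is decided. Let $\Delta(x)=W\min(\chi,1-\chi)$ be the distance from $\mu(x)$ to the nearest rounding threshold. The $\Delta(x)$ are independent and identically distributed, and

$$
\Pr(\Delta\le\epsilon)\le2\epsilon\,\mathbb E\,W^{-1}=\sqrt{2/\pi}\;\epsilon/\sigma. \tag{4.9}
$$

Step 3 accepts as soon as $2\epsilon_r<\Delta$. The site $x$ thus takes part in at most

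$$
\tau(x)=4+\log_2M(x)+\log_2^+[1/\Delta(x)] \tag{4.10}
$$

rounds, where $\log^+=\max(\log,0)$. This is finite almost surely, which proves (A).

### E. Computational cost

Let $N_r$ be the number of sites entering round $r$. An entry $k$ at level $j$ requires only entries $m$ at level $j+1$ with $|k-2m|\le R_j$. By induction, the entries needed for the site $x$ satisfy $|k-2^{-j}x|\le R_j$. The number of entries evaluated at level $j$ is therefore at most

$$
\min\{N_r(2R_j+1)^d,\ (2^{-j}n+2R_j+1)^d\}\le CR_j^d\big(1+2^{-jd/2}\sqrt{NN_r}\big).
$$

Each entry costs $O(R_j^d)$, and the filters for the level cost $O(R_j^{2d})$. Summing over $j\le J$ and including the origin, Step 2 costs at most

$$
C\,r^{4d}\sqrt{NN_r}+C\,[r+\log M(0)+\log n]^{4d+1}. \tag{4.11}
$$

In Step 3, the numbers whose integer parts are needed have modulus at most $1+5M/W$. Since $W\ge2\Delta$, each binary search takes $O(\tau(x))$ operations. The total for the site $x$ is $O(\tau(x)^2)$.

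Put $\kappa=8d+3$. To sum the first term of (4.11) over the rounds, use

$$
2r^{4d}\sqrt{NN_r}\le Nr^{-2}+N_r\,r^{\kappa-1},\qquad \sum_rN_r\,r^{\kappa-1}\le\sum_{x\in\Lambda}\tau(x)^\kappa .
$$

Since $\log_2M(0)\le\tau(0)$, the second term sums to at most

$$
C\big[\max_x\tau(x)+\log n\big]^{4d+2}\le C\Big[N+\sum_x\tau(x)^\kappa\Big].
$$

By (4.10), $\tau^\kappa\le CM+C[\log^+(1/\Delta)]^\kappa$. Together with (4.3), this gives

$$
T\le C\Big\{N+V+\sum_{\alpha\in\mathcal C}(1+|\xi_\alpha|)^\lambda+\sum_{x\in\Lambda}\big[\log^+(1/\Delta(x))\big]^\kappa\Big\}. \tag{4.12}
$$

Each of the two sums has $O(N)$ independent, identically distributed terms. By the Gaussian tail and (4.9), these terms have tails bounded by $Ce^{-ct^\gamma}$, with constants independent of $N$. By (4.4), so has $V$. Taking expectations gives $\mathbb E\,T\le CN$.

For the tail of $T$, truncate all terms of the two sums at $N^{1/4}$. The probability that any term is altered is at most $CN\exp(-cN^{\gamma/4})$. By Hoeffding's inequality [24], a truncated sum exceeds its mean by $N$ with probability at most $\exp(-c\sqrt N)$. The probability that $V>N$ is bounded by (4.4). After decreasing $\gamma$, this proves (B).

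### F. Random access

In the preparation, draw only $\mathcal D$ and its Gaussian numbers, and let $M_*=\max\{M_0,\max_{\alpha\in\mathcal D}|\xi_\alpha|\}$. We have $\omega_\alpha(0)\le(1+|x|)\,\omega_\alpha(x)$ and $\omega_\alpha\ge1$. By (4.2), $M(x)=(1+|x|)M_*$ is then an envelope at every $x\in\mathbb Z^d$.

When $x$ is first requested, draw $U(x)$ and $W(x)$, run Steps 2 and 3 for this site alone with $n=2+|x|$, and store $Y(x)$. The origin is treated in the same way. The value $Y(x)$ does not depend on the order of the requests, and Section IV D applies unchanged. All answers therefore belong to one exact surface.

A single site needs at most $(2R_j+1)^d$ entries at level $j$. Its total cost is consequently at most $C[\tau(x)+\log n]^{4d+2}$. Define

$$
\Xi=\log_2M_*+\sup_{x\in\mathbb Z^d}\log_2^+\frac1{\Delta(x)\,(2+|x|)^{d+1}} .
$$

The first term has an exponential tail by (4.4). By (4.9), the second exceeds $t$ with probability at most $C2^{-t}\sum_x(2+|x|)^{-d-1}\le C2^{-t}$. Since $\tau(x)\le C[\Xi+\log(2+|x|)]$ for every $x$, this proves (C).

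By self-affinity, $2^{-bH}h(2^by)$ is again fractional Brownian motion. Any $m$ scattered points of the unit cube with $b$-digit binary coordinates can therefore be sampled exactly in $O(m\,b^{4d+2})$ expected operations.

## V. CONCLUSIONS

We have shown that self-affine Gaussian profiles and surfaces can be generated exactly at the optimal cost $O(N)$. The algorithm has the scaling of the wavelet filtering algorithm and the fidelity of circulant embedding. Its structure function equals $|\Delta x|_2^{2H}$ at every lag, from one lattice spacing to the full system size. Heights can also be produced on demand, without generating the surface around them.

These results are operation counts, and no implementation or timing is reported. The constants, including $A$, follow from derivative bounds on the explicit functions of Section II, but we have neither evaluated nor optimized them. They are likely to be large, particularly for $H$ near $0$ or $1$. The system size at which a tuned version would overtake Fourier methods remains to be determined.
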